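\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=30mm]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}{Claim}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\allowdisplaybreaks

\begin{document}

\title{\bf Forcing a sparse minor: the lower-order terms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f(H)$ be the average degree above which every graph has an $H$-minor. Suppose that $H$ has $t$ vertices and sufficiently large average degree $d$. Reed and Wood proved that $f(H)\leq 3.895\sqrt{\ln d}\,t$, and Thomason and Wales lowered the constant to $\alpha+o(1)$, where $\alpha=0.6381\ldots$. We prove that $f(H)\leq(\alpha\sqrt{\ln d}+\beta)\,t$, where $\beta=0.7153\ldots$, and that neither constant can be reduced. More precisely, uniformly in $t\geq d+1$, the largest value of $f(H)/t$ is $\alpha\sqrt{\ln d}+\beta-\Theta(\ln\ln d/\sqrt{\ln d})$, and almost every $H$ satisfies the same estimate.
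\end{abstract}

\section{Introduction}

An \emph{$H$-model} in a graph $G$ is a family of disjoint connected sets of vertices, one \emph{branch set} for each vertex of $H$, such that the branch sets of adjacent vertices are joined by an edge. If there is such a model then $H$ is a \emph{minor} of $G$. Let $f(H)$ be the supremum of the average degrees of the graphs with no $H$-minor. We ask how large $f(H)$ can be when $H$ has $t$ vertices and average degree $d$.

The answer involves two constants. Let $a_0=1.2564\ldots$ be the positive root of $e^a=1+2a$, and put
\[
q_0:=e^{-a_0},\qquad \beta:=1-q_0=2a_0q_0=0.7153\ldots,\qquad \alpha:=\beta/\sqrt{a_0}=0.6381\ldots.
\]
The function $p/\sqrt{\ln(1/(1-p))}$ on $(0,1)$ has maximum value $\alpha$, attained only at $p=\beta$. This maximum is non-degenerate, because $a_0$ is a simple root. Hence
\begin{equation}\label{Quadratic}
\frac{\sqrt{\ln(1/q)}}{1-q}=\frac1\alpha+\Theta\big((q-q_0)^2\big)\qquad\text{for }\tfrac14\leq q\leq\tfrac13.
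\end{equation}

Complete graphs were studied first. After early work of Mader~\cite{Mader68}, Kostochka~\cite{Kostochka} and Thomason~\cite{Thomason84} showed that $f(K_t)$ has order $t\sqrt{\ln t}$. The lower bound comes from random graphs~\cite{BCE}. Thomason~\cite{Thomason01} later proved that $f(K_t)=(\alpha+o(1))t\sqrt{\ln t}$, and Myers and Thomason~\cite{MT} determined $f(H)$ for every $H$ up to an error of $o(t\sqrt{\ln t})$.

That error is too large to be informative when $H$ is sparse. Reed and Wood~\cite{RW} proved that $f(H)\leq3.895\sqrt{\ln d}\,t$ whenever $d$ exceeds an absolute constant. Thomason and Wales~\cite{TW} improved this to
\begin{equation}\label{TWBound}
f(H)\leq(\alpha+o(1))\sqrt{\ln d}\,t\qquad\text{as }d\to\infty,
\end{equation}
which matches a lower bound of Norin, Reed, Thomason and Wood~\cite{NRTW} for almost every $H$. Bounds that exploit additional structure in $H$ are given in \cite{HW,HKL,HNW,Wales}.

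\subsection{Results}

We replace the error in \eqref{TWBound} by the best possible linear term.

\begin{thm}\label{Main}
If $d$ is sufficiently large, then every graph $H$ with $t$ vertices and average degree $d$ satisfies
\[
f(H)\leq(\alpha\sqrt{\ln d}+\beta)\,t.
\]
\end{thm}

No error term is needed, because the next term in the expansion is negative. The following two theorems determine its order of magnitude. In both, $C$ and $d_0$ are absolute constants.

\begin{thm}\label{Upper}
Every graph $H$ with $t$ vertices and average degree $d\geq d_0$ satisfies
\[
f(H)\leq\left(\alpha\sqrt{\ln d}+\beta-\frac{\alpha\ln\ln d-C}{4\sqrt{\ln d}}\right)t.
\]
\end{thm}

\begin{thm}\label{Lower}
Let $d\geq d_0$ and $t\geq d+1$, where $dt/2$ is an integer. With probability at least $1-e^{-t}$, a uniformly random graph $H$ with $t$ vertices and $dt/2$ edges satisfies
\[
f(H)\geq\left(\alpha\sqrt{\ln d}+\beta-\frac{\alpha\ln\ln d+C}{\sqrt{\ln d}}\right)t.
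\]
\end{thm}

Theorem~\ref{Upper} implies Theorem~\ref{Main}, and Theorem~\ref{Lower} shows that $\alpha$ and $\beta$ are optimal. The results cover every $t\geq d+1$, from complete graphs to graphs with a linear number of edges. We do not determine the coefficient of the third term.

The term $\beta t$ comes from rounding. In the examples for Theorem~\ref{Lower}, the host graph has density close to $\beta$, and a branch set needs about $\sqrt{(\ln d)/a_0}$ vertices. By \eqref{Quadratic}, a small change in the density costs almost nothing, and it can force this number to be rounded up by nearly a whole unit. The host can then have about $t$ more vertices, which adds $\beta t$ to its average degree.

Theorem~\ref{Upper} is proved in Sections~\ref{sec:Reduce}--\ref{sec:Upper}, and Theorem~\ref{Lower} in Section~\ref{sec:Lower}.

\subsection{Conventions}

A graph $G$ has $|G|$ vertices, $e(G)$ edges, and \emph{density} $e(G)/\binom{|G|}{2}$. Two vertices or sets \emph{miss} each other if no edge joins them; in particular, a vertex misses itself. Suppose that some vertices of $H$ are assigned distinct \emph{roots} in $G$. A model is then \emph{rooted} if each root lies in the corresponding branch set.

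Throughout, $d$ is sufficiently large and $\ell:=\sqrt{\ln d}$, so $t>e^{\ell^2}$. In Sections~\ref{sec:Reduce}--\ref{sec:Upper}, the graph $H$ is fixed, $t$ is even, and
\[
\Lambda:=\sqrt{\ln(d/\ell)},\qquad m:=\big\lceil\tfrac12(\alpha\Lambda+\beta+C_0/\ell)\,t\big\rceil.
\]
The small constants $\epsilon,\delta,\eta$ and the large constants $C_1,C_0,d_0$ are chosen in this order. Implicit constants never depend on $C_1$ or $C_0$. The letter $c$ denotes a positive constant, possibly different at each occurrence, that does not depend on $\eta$, $C_1$ or $C_0$.

\section{A Dense Minor with Roots}\label{sec:Reduce}

The usual reduction to a highly connected graph gives up too much average degree for our purposes. Instead we find a dense subgraph with a small boundary, and keep the edges to that boundary. The boundary vertices become roots, and the rest of the graph supplies adjacencies between them. We use two results of Thomason and Wales, numbered as in the arXiv version of their paper.

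\begin{lem}[{\cite[Theorem 2.10]{TW}}]\label{TWDense}
For each $\rho>0$ there is $d_1$ such that the following holds. Let $H'$ have average degree $d'>d_1$, and let $\rho<p<1-\rho$. Let $G$ be a $\rho|G|$-connected graph with density at least $p+\rho$ and with $|G|\geq|H'|\sqrt{\ln d'/\ln(1/(1-p))}$. Then $G$ has a rooted $H'$-model for every choice of roots.
\end{lem}

\begin{lem}[{\cite[Lemma 3.1]{TW}}]\label{TWBip}
For all $\rho,K>0$ there is $K'$ such that the following holds when $d>K'$ and $n\geq\rho t\ell$. If a bipartite graph has parts $A,B$ with $|A|\geq K'n$ and $|B|\leq Kn$, and every vertex of $A$ has degree at least $n$, then it has an $H$-minor.
\end{lem}

\begin{lem}\label{Piece}
There is an absolute constant $\gamma>0$ such that the following holds. Let $Q$ be $\frac m7$-connected with $|Q|\leq4m$. Let $H'$ have average degree $d'$, where $|H'|\sqrt{\ln(d'+2)}\leq\gamma m$. Then $Q$ has a rooted $H'$-model for every choice of roots.
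\end{lem}

\begin{proof}
Apply Lemma~\ref{TWDense} with $\rho=\frac1{100}$ and $p=\frac1{50}$. If $d'\leq d_1$, first add $O(1)$ vertices and enough edges to bring the average degree of $H'$ into $(d_1,d_1+2]$.
\end{proof}

A \emph{piece} is an $\frac m6$-connected subgraph with at most $4m$ vertices. A set $Z$ \emph{separates} two subgraphs if it meets every path from one to the other. The next lemma follows the treatment of sparse host graphs in \cite{Thomason01,TW}.

\begin{lem}\label{Link}
Let $b$ be a sufficiently large absolute constant, and let $L:=\binom b2$. Suppose that a graph contains disjoint pieces $Q_0,\dots,Q_L$, no two of which are separated by fewer than $bt$ vertices. Then it has an $H$-minor.
\end{lem}

\begin{proof}
Split $V(H)$ into $b$ parts as evenly as possible. Let $H_1,\dots,H_L$ be the subgraphs induced by the unions of two parts. Each has at most $3t/b$ vertices and average degree at most $bd$, so for large $b$ it satisfies the hypothesis of Lemma~\ref{Piece}. Choose a set $T_i\subseteq V(Q_i)$ of roots for $H_i$, and let $T:=\bigcup_iT_i$. Then $|T|=(b-1)t$.

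A set $Z$ of fewer than $|T|$ vertices avoids a vertex of some $T_i$, and $Q_i-Z$ is connected. Thus $Z$ does not separate $T$ from $Q_0$. By Menger's Theorem there are $|T|$ disjoint paths from $T$ to $Q_0$. Choose them with as few vertices as possible.

Fix $i\geq1$, and let $W$ be the set of vertices of $Q_i$ on these paths. By minimality, each path is induced, and each vertex of $Q_i-W$ has at most three neighbours on it. Let $x_1,x_2,\dots$ and $y_1,y_2,\dots$ be the vertices of $W$ on two of the paths, in order. For each value of $u+v$ there are at most two edges $x_uy_v$. Otherwise we could exchange the ends of the two paths along the outermost two of these edges, and save a vertex. Hence $W$ spans at most $2|T||W|$ edges. Summing degrees in $Q_i$ over $W$ gives
\[
\tfrac m6|W|\leq4|T||W|+3|T|\cdot4m,
\]
so $|W|=O(t)$. Therefore $Q_i-(W\setminus T_i)$ is $\frac m7$-connected, and has an $H_i$-model rooted at $T_i$.

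Each $v\in V(H)$ has $b-1$ roots in $T$. By Lemma~\ref{Piece}, applied to a disjoint union of $t$ paths, $Q_0$ has $t$ disjoint connected sets, one containing the ends of the $b-1$ paths belonging to each $v$. These sets, the paths and the $H_i$-models together form an $H$-model.
\end{proof}

\begin{lem}\label{Structure}
Let $\epsilon>0$ be a sufficiently small constant. Suppose that some graph with average degree at least $2m$ has no $H$-minor. Then it has a minor $G^*$, with an $n$-vertex induced subgraph $G$ and a set $X\subseteq V(G)$ of size $k\leq t$, such that:
\begin{enumerate}[\upshape(a)]
\item $n\leq3m$, and $G$ has minimum degree at least $0.34n$, average degree at least $(2-2\epsilon)m$, and density between $0.71$ and $0.72$;
\item $k=t$ or $e(G)\geq m(n-k)$;
\item every graph on $X$ with at most $td^{3\epsilon}$ edges has a model in $G^*-(V(G)\setminus X)$ in which each vertex of $X$ is its own root.
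\end{enumerate}
\end{lem}

\begin{proof}
Let $G^*$ be a minimal minor with average degree at least $2m$, and let $V:=V(G^*)$. By minimality, every edge lies in at least $m$ triangles, and every vertex has degree greater than $m$. Also, each set $U\subseteq V$ spans at most $m|U|$ edges. Applying this to $V\setminus U$ shows that $U$ meets at least $m|U|$ edges.

Suppose that $v\in U$ has at most $4m$ neighbours in $U$ and at most $m/4$ neighbours outside $U$. Then $N(v)\cap U$ induces a graph with minimum degree at least $3m/4$. Every graph with average degree at least $4r$ has an $r$-connected subgraph~\cite{Mader72}, so $U$ contains a piece. In particular, every non-empty $U$ with $|N(U)|\leq m/4$ contains a piece, where $N(U)$ is the set of neighbours of $U$ outside $U$.

A \emph{separation} is a pair $(A,B)$ with $A\cup B=V$ such that $A\setminus B$ misses $B\setminus A$. Its \emph{order} is $|A\cap B|$. If the order is less than $bt$, then each piece lies in exactly one of $A$ and $B$. Call such a separation \emph{tight} if there are pieces $Q_1\subseteq A$ and $Q_2\subseteq B$ that no smaller set than $A\cap B$ separates. Also call $(\emptyset,V)$ tight. Choose a tight separation with $|B|$ minimum, and put $S:=A\cap B$ and $Y:=B\setminus A$.

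We claim that no two pieces $Q_3,Q_4$ in $Y$ are separated by fewer than $bt$ vertices. This is a standard uncrossing argument. Suppose otherwise, and let $(A',B')$ have minimum order subject to $Q_3\subseteq A'$ and $Q_4\subseteq B'$. It is tight and $B'\neq V$, so $(A,B)\neq(\emptyset,V)$. By symmetry we may assume that $Q_1\subseteq A'$. Then $(A\cap A',B\cup B')$ separates $Q_1$ from $Q_2$, so it has order at least $|S|$. By submodularity, $(A\cup A',B\cap B')$ has order at most $|A'\cap B'|$. It separates $Q_3$ from $Q_4$, so it is tight. But $Q_3$ lies in $B$ and not in $B'$, contrary to the minimality of $|B|$. This proves the claim.

Let $W$ be the union of $S$ and a maximal family of disjoint pieces in $Y$. By Lemma~\ref{Link}, $|W|\leq(4L+1)m$. At least half the vertices of $Y\setminus W$ have at most $4m$ neighbours in $Y\setminus W$. Each of them has more than $m/4$ neighbours in $W$, since $Y\setminus W$ contains no piece. Lemma~\ref{TWBip} now gives $|Y|=O(m)$.

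Let $\rho>0$ be a constant that is small in terms of $\epsilon$. Start with $Y':=Y$. While $G^*[Y']$ has a cutset of size less than $\rho m$, delete it and replace $Y'$ by a smallest remaining component. Each step at least halves $|Y'|$ and increases $|N(Y')|$ by less than $\rho m$. Moreover, $|Y'|\geq m/2$ as long as $|N(Y')|\leq\epsilon m$. So the process stops after a number of steps that is bounded independently of $\rho$, with $|N(Y')|\leq\epsilon m$. The graph $G^*[Y']$ is $\rho m$-connected, with minimum degree at least $(1-\epsilon)m$ and average degree at least $(2-2\epsilon)m$.

Its density $p$ is bounded away from $0$. Put $p':=p-2\rho'$ for a sufficiently small constant $\rho'>0$. Since there is no $H$-minor, Lemma~\ref{TWDense} gives
\[
|Y'|<\frac{t\ell}{\sqrt{\ln(1/(1-p'))}},\qquad\text{while}\qquad p'|Y'|\geq(1-3\epsilon)\alpha t\ell.
\]
For small $\epsilon$, these inequalities force $p$ and $p'$ to be within $0.001$ of $\beta$, and then $|Y'|\leq2.85m$.

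\emph{Case 1: $Y'=Y$ and $|S|<t$.} Take $G:=G^*[B]$ and $X:=S$. Property (b) holds since $Y$ meets at least $m|Y|$ edges. By tightness each vertex of $S$ has a neighbour in $Y$. The triangles on that edge give it at least $m-t$ neighbours in $Y$, so (a) holds. If $S\neq\emptyset$, then by Menger's Theorem $G^*[A]$ contains $|S|$ disjoint paths from $S$ to $Q:=Q_1$.

\emph{Case 2: $Y'\neq Y$ or $|S|\geq t$.} There is a piece $Q$, disjoint from $Y'$, that cannot be separated from $Y'$ by fewer than $t$ vertices. Indeed, if $Y'\neq Y$, take a piece in a component discarded at the first step, and apply the claim to it and a piece in $Y'$. If $Y'=Y$, take $Q_1$; a set of fewer than $t$ vertices separating $Q_1$ from $Y$ would also separate it from $Q_2$. Choose $t$ disjoint paths from $Q$ to $Y'$, each meeting $Y'$ only at its end. Let $X$ be the set of these ends, and let $G:=G^*[Y']$. Then (a) and (b) hold.

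Property (c) is trivial if $X=\emptyset$. Otherwise, add isolated vertices to the given graph until it has $t$ vertices. Its average degree is then at most $2d^{3\epsilon}$, so Lemma~\ref{Piece} applies if $\epsilon$ is small. Find a model in $Q$ rooted at the vertices where the paths first reach $Q$, and extend it along the paths to $X$.
\end{proof}

\section{Random Branch Sets}\label{sec:Random}

This section and the next prove the following lemma.

\begin{lem}\label{Dense}
Let $G$ and $X$ satisfy \textup{(a)} and \textup{(b)} of Lemma~\ref{Structure}. Assign the vertices of $X$ as roots to any $k$ vertices of $H$. Then $G$ has a rooted model of $H-F$, for some set $F$ of at most $td^{3\epsilon}$ edges, each with both ends rooted.
\end{lem}

Here is an outline. As in \cite{Thomason01,RW,TW}, we choose branch sets at random and repair a few faults with vertices held in reserve. A branch set consists of its root (if any), a \emph{base} of fixed size, and a few \emph{extras}. The number of extras depends on the quality of the base. A common random shift enlarges the unrooted sets at the expense of the rooted ones, and lets us compute the average cost of rounding exactly.

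We make the sets so small that the expected number of unrealised edges is only bounded by $O(t)$, although we can afford just $O(t/\ell)$ repairs. To remove the other faults we pair up the vertices of $H$, and allow each pair to redistribute its base vertices in one of about $e^{\eta\ell}$ ways. The conflicts between these choices form a nearly triangle-free graph, so a colouring theorem finds compatible choices.

\subsection{Partitioning the host}

Call a vertex \emph{heavy} if its degree is at least $0.69n$. By (a), at least $n/20$ vertices are heavy, and a heavy vertex has at least $0.03n$ common neighbours with every vertex. Choose a random set $R\subseteq V(G)\setminus X$ of size $\ceil{t/\ell}$. By Hoeffding's inequality, we may assume that $R$ contains at least $|R|/50$ heavy vertices, and at least $|R|/50$ vertices from each of these common neighbourhoods. Greedily choosing paths of length four with heavy middle vertices gives:
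\begin{enumerate}
\item[(R)] Any collection of at most $|R|/200$ pairs of vertices outside $R$ can be joined by paths whose interiors are disjoint subsets of $R$.
\end{enumerate}

Write $n-k-|R|=(j+\lambda)t$, where $j$ is an integer and $20\leq\lambda<21$. Then $j=\Theta(\ell)$. Choose a random set $P$ of $\lambda t$ vertices that avoids $X\cup R$, the $\ceil{n/100}$ vertices of least degree, and the $\ceil{n/100}$ vertices of greatest degree. Again by Hoeffding's inequality, we may assume that every vertex has at least $0.3|P|$ neighbours in $P$. Let $A:=V(G)\setminus(X\cup R\cup P)$, so $|A|=jt$. Bases will come from $A$ and extras from $P$.

For $x\in V(G)$, let $q_x$ be the proportion of $A$ that misses $x$. Then $q_x=1-\deg(x)/n+O(1/\ell)\leq0.67$. Let $q$ and $\tau$ be the mean and standard deviation of $q_y$ for a uniform $y\in A$. Note that $\frac14\leq q\leq\frac13$. Put
\[
\nu:=\tau+|q-q_0|+1/\ell.
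\]
For $x\in P$, at least $|A|/200$ vertices of $A$ have degree at least $\deg(x)$, and at least as many have degree at most $\deg(x)$. By Chebyshev's inequality,
\begin{equation}\label{Pool}
q_x=q_0+O(\nu)\qquad\text{for all }x\in P.
\end{equation}
Define $a$ and $\omega$ by
\[
e^{-a}:=\big(\E_{y\in A}\sqrt{q_y}\big)^2,\qquad e^{-\omega}:=\max\big\{q_0,\ \max_{x\in P}q_x\big\}.
\]
We have $q^2\leq e^{-a}=q-\operatorname{Var}\sqrt{q_y}$ and $\tau^2/4\leq\operatorname{Var}\sqrt{q_y}\leq\tau^2/q$. Hence
\begin{equation}\label{Params}
a\geq\ln(1/q)+\tau^2/4,\qquad 0.4\leq\omega\leq a_0,\qquad a=a_0+O(\nu),\qquad\omega=a_0+O(\nu).
\end{equation}
Finally, put
\[
\kappa:=\frac kt,\qquad\chi:=\frac1t\sum_{x\in X}\Big(\frac{q_x}{q_0}-1\Big),\qquad h:=\lambda-1+2\kappa-\frac\chi\omega-\frac{C_1}{\ell}.
\]
Since $-1\leq\chi\leq1.4$, we have $15\leq h\leq25$.

\begin{claim}\label{Budget}
We have $aj^2\geq(1-2\epsilon)\ell^2-O(\ell)$. If $k<t$, and $C_0$ is large in terms of $C_1$, then $aj^2+2\omega hj\geq\Lambda^2$.
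\end{claim}

\begin{proof}
By \eqref{Quadratic} and \eqref{Params},
\begin{equation}\label{Gain}
\frac{\sqrt a}{1-q}\geq\frac1\alpha+c(\nu-1/\ell)^2.
\end{equation}
The average degree of $G$ is $(1-q)jt+O(t)$. So (a) gives $\sqrt a\,j\geq(1-\epsilon)\ell-O(1)$, which proves the first assertion.

Now let $k<t$. Only $O(t^2)$ edges meet $R$ or lie inside $P\cup X$. By (b) and \eqref{Pool},
\[
2m(j+\lambda)t\leq2e(G)=(1-q)j^2t^2+2jt^2\big(\beta\lambda+\beta\kappa-q_0\chi+O(\nu)\big).
\]
Divide by $(j+\lambda)t^2$, and use $1-q=\beta+O(\nu)$ and $2q_0=\beta/a_0=\beta/\omega+O(\nu)$. This gives
\[
\frac{2m}t\leq(1-q)j+\beta\Big(\lambda+2\kappa-\frac\chi\omega\Big)+O(\nu)\leq(1-q)(j+h)+\beta+\frac{C_1}\ell+O(\nu).
\]
Thus $(1-q)(j+h)\geq\alpha\Lambda+(C_0-C_1)/\ell-O(\nu)$. By \eqref{Params} and \eqref{Gain},
\[
\sqrt{aj^2+2\omega hj}\geq\sqrt a\,(j+h)-O(\nu)\geq\Lambda+\frac{C_0-C_1}\ell+c\ell(\nu-1/\ell)^2-O(\nu).
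\]
The last two terms sum to at least $-O(1/\ell)$, and the claim follows.
\end{proof}

\subsection{Candidates}

A \emph{base} is a tuple $B\in A^j$. Let $\Pi(B)$ be the product of $q_y$ over its entries $y$. Let $\theta(B)\leq0.7$ be the proportion of $P$ that misses $B$. Put $s:=\ceil{\delta j}$. For a set $T$ of $s$ positions, let $B^{-T}$ be the tuple obtained by deleting those positions, and define $\theta(B^{-T})$ in the same way.

Fix $v\in V(H)$. If $v$ is rooted, put $\iota:=1$ and let $N_v$ be the set of vertices of $A$ that miss its root. Otherwise put $\iota:=0$ and $N_v:=A$. Let $\pi_v:=|N_v|/|A|$. The quality of $B$ as a base for $v$ is measured by
\begin{gather*}
Z_1:=\E_{y\in N_v}\big[\one(y\text{ misses }B)\,q_y^{-j}\big],\qquad Z_2:=e^{aj/2}\sqrt{\Pi(B)},\qquad Z_3:=\pi_v\,q_0^{-\iota},\\
Z_4:=e^{\omega j}\theta(B),\qquad Z_5:=e^{\omega(j-s)}\,\E_T\,\theta(B^{-T}),
\end{gather*}
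where $Z_1:=1$ if $N_v$ is empty. For a uniform $B\in A^j$, the variables $Z_1,Z_2$ have mean $1$, and $Z_4,Z_5$ have mean at most $1$. Define
\begin{align*}
\xi&:=\tfrac12(Z_1-1)+(Z_2-1)+(Z_3-1)+2(Z_4+Z_5)/j,\\
\zeta&:=\tfrac12\ln Z_1+\ln Z_2+\ln Z_3,\\
\mu&:=j(\xi-\zeta).
\end{align*}
Since $\ln z\leq z-1$, we have $2(Z_4+Z_5)\leq\mu\leq\infty$. Call $B$ \emph{typical} for $v$ if $\mu\leq\delta^2j$. In that case
\begin{equation}\label{Typical}
Z_1,Z_2,Z_3=1+O(\delta),\qquad Z_4,Z_5\leq j,\qquad\xi=O(\delta).
\end{equation}

Let $\sigma$ be uniform in $[0,1]$; the same $\sigma$ is used for all vertices of $H$. The \emph{demand} of $(v,B)$ is
\[
r:=\min\{\ceil{g},\ceil{\ell^3}\},\qquad\text{where}\qquad g:=h-\iota+(-1)^\iota\sigma+\xi/\omega.
\]
It is positive, because $\xi\geq-5/2$. It is at most $27$ if $B$ is typical. A \emph{candidate} for $v$ consists of its root (if any), a base $B$, and $r$ extras from $P$. It is \emph{typical} if its base is typical. Two candidates \emph{conflict} if they miss each other.

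For the rest of this section, every vertex of $H$ receives a random candidate, with all entries and extras drawn uniformly and independently, with replacement.

\begin{claim}\label{Demand}
The expected total demand is at most $|P|-C_1t/\ell+O(t/\ell)$.
\end{claim}

\begin{proof}
For every real $x$ we have $\E\ceil{x+\sigma}=x+1$ and $\E\ceil{x-\sigma}=x$. The sum of $\E\xi$ over the vertices of $H$ is at most $\chi t+4t/j$. So the expected total demand is at most $(h+1-2\kappa+\chi/\omega+O(1/\ell))t$. Now substitute the value of $h$.
\end{proof}

\begin{claim}\label{Pair}
Let $u,v$ be distinct vertices of $H$. If at most one is rooted, then their candidates conflict with probability $O(1/d)$, and the probability that they conflict and are not both typical is at most $e^{-c\ell}/d$. If both are rooted, then their candidates conflict with probability at most $d^{2\epsilon-1}e^{O(\ell)}$.
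\end{claim}

\begin{proof}
Unprimed symbols refer to $u$ and primed symbols to $v$. Let $I$ be the indicator of the event that $B$ misses $B'$, $B\subseteq N_v$ and $B'\subseteq N_u$. Products containing $I$ are taken to be $0$ when $I=0$. For fixed $B$, the entries of $B'$ are independent, so
\begin{equation}\label{OneSide}
\E_{B'}\big[\one(B'\subseteq N_u,\ B'\text{ misses }B)\,\Pi(B')^{-j}\big]=(\pi_uZ_1)^j.
\end{equation}
Since $B\subseteq N_v$ with probability $\pi_v^j$, it follows that $\E[I\,(Z_1\Pi(B'))^{-j}]\leq(\pi_u\pi_v)^j$. The same holds with $u$ and $v$ exchanged. Put
\[
W:=\pi_u\sqrt{Z_1\Pi(B)}=\exp(-aj/2-a_0\iota+\zeta),
\]
and define $W'$ likewise. By the Cauchy--Schwarz inequality,
\begin{equation}\label{Key}
\E\big[I\,(WW')^{-j}\big]\leq1.
\end{equation}

Condition on $B$, $B'$ and $\sigma$. In a conflict, the extras of each candidate miss the base of the other. So the probability of a conflict is at most
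\begin{equation}\label{Conditional}
I\,\theta(B)^{r'}\theta(B')^r=I\,e^{-\omega j(r+r')}Z_4^{\,r'}(Z_4')^r.
\end{equation}
If $r$ or $r'$ equals $\ceil{\ell^3}$, this is at most $0.7^{\ell^3}\leq d^{-2}$, which is negligible. So assume that $r=\ceil g$ and $r'=\ceil{g'}$.

We first show that $r!=O(e^{\mu/4})$. If $\xi\leq100$ then $r=O(1)$. Otherwise $\zeta\leq3\ln(2\xi+5)\leq\xi/2$, so $\mu\geq j\xi/2$, whereas $\ln r!=O(\xi\ln\ell)$. The same bound holds for $r'$. Using $z^r\leq r!\,e^z$ and $Z_4\leq\mu/2$, we obtain
\[
Z_4^{\,r'}(Z_4')^r=O\big(e^{3(\mu+\mu')/4}\big).
\]

Suppose that $\iota+\iota'\leq1$. Then the terms in $\sigma$ contribute $0$ or $2\sigma$ to $g+g'$. Since $\omega\leq a_0$,
\[
(WW')^je^{-\omega j(r+r')}\leq\exp\big(-aj^2-2\omega hj-\mu-\mu'-\omega j(\ceil g-g)\big).
\]
Here $k<t$, so by Claim~\ref{Budget} the quantity \eqref{Conditional} is at most
\[
O(\ell/d)\cdot I\,(WW')^{-j}\,e^{-(\mu+\mu')/4}\,e^{-\omega j(\ceil g-g)}.
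\]
Only the last factor depends on $\sigma$. For fixed bases, $\ceil g-g$ is uniform in $[0,1)$, so this factor has mean $O(1/\ell)$. Averaging over the bases and using \eqref{Key} proves the first two bounds.

If $\iota=\iota'=1$, the same calculation bounds \eqref{Conditional} by $O(e^{-aj^2})\,I\,(WW')^{-j}$. Now apply \eqref{Key} and the first part of Claim~\ref{Budget}.
\end{proof}

\subsection{Triangles of conflicts}

Put $\bar\theta:=4je^{-\omega(j-s)}$. For a candidate $S$ for $u$, define
\[
\Psi(S):=\E_{B'\in A^j}\big[\one(B'\text{ misses }S,\ \theta(B')\leq\bar\theta)\,\Pi(B')^{-j}\big].
\]
Call $S$ \emph{good} if it is typical, its base induces a connected graph, and $\Psi(S)\leq e^s\,\bar\theta^{\,r}(\pi_uZ_1)^j$.

\begin{claim}\label{Good}
Each of the following has probability at most $e^{-c\ell}$: a given candidate is disconnected; it is disconnected after one more random vertex of $P$ is added; it is typical but not good.
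\end{claim}

\begin{proof}
With probability at least $1-0.96^j-j^2\,0.98^{j-2}$, the base has a heavy entry, and this entry has a common neighbour in the base with every other entry. The base is then connected. The root misses the base with probability at most $0.67^j$. The expected number of extras that miss the base, counting the added vertex, is at most $(\ell^3+2)e^{-\omega j}$. Finally, by \eqref{OneSide}, the mean of $\Psi(S)$ given the base and $\sigma$ is at most $\bar\theta^{\,r}(\pi_uZ_1)^j$. By Markov's inequality, the condition on $\Psi$ fails with probability at most $e^{-s}$.
\end{proof}

Call an edge of $H$ \emph{open} if at most one of its ends is rooted.

\begin{claim}\label{Triangle}
Let $\delta$ be sufficiently small, and fix three open edges. The probability that the candidates for their ends are good and pairwise disjoint, and conflict along all three edges, is at most $e^{-s}/d^2$.
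\end{claim}

\begin{proof}
Since open edges exist, $k<t$ and Claim~\ref{Budget} applies. Condition on $\sigma$. Given a typical candidate for one vertex, \eqref{Typical} and \eqref{OneSide} show that the base of another vertex is typical and misses it with probability at most $e^{-aj^2+O(\ell)}\leq e^{O(\ell)}/d$. If the three edges form a forest, then exposing each tree outwards from one vertex gives the bound $e^{O(\ell)}/d^3$, which suffices.

Otherwise the edges form a triangle $uvw$, and we may assume that $v$ and $w$ are unrooted. Fix a good candidate $S$ for $u$, with base $B$. Let $\mathcal B$ be the set of pairs $(B',B'')$ of disjoint connected bases, typical for $v$ and $w$, that miss $S$ and each other.

Take $(B',B'')\in\mathcal B$. Since $Z_5\leq j$ for both bases, at least half of the $s$-sets $T$ satisfy $\theta(B'^{-T})\leq\bar\theta$ and $\theta(B''^{-T})\leq\bar\theta$. For such a set $T$, exchange the entries of $B'$ and $B''$ in the positions of $T$. Both new bases miss $S$ and have $\theta\leq\bar\theta$, and the product of their $\Pi$-values is unchanged.

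The new pair determines $(B',B'',T)$. Indeed, its entries induce a graph with exactly two components, namely $B'$ and $B''$. As $s<j/2$, the set $T$ consists of the positions where the first new base uses its minority component. Therefore
\[
\tfrac12\tbinom js\;\E_{B',B''}\big[\one_{\mathcal B}\,(\Pi(B')\Pi(B''))^{-j}\big]\leq\Psi(S)^2.
\]
Let $r'$ be the demand of $v$. By \eqref{Typical} and the goodness of $S$, for $(B',B'')\in\mathcal B$ we have
\[
\Psi(S)\leq e^{-\omega j(h-\sigma)+O(s)},\qquad\Pi(B')^j\leq e^{-aj^2+O(s)},\qquad\theta(B)^{r'}\leq e^{-\omega j(h+\sigma)+O(s)}.
\]
The last two bounds also hold for $w$, and the implicit constants do not depend on $\delta$. The extras of $v$ and $w$ must miss $B$. So the required probability is at most
\[
2\tbinom js^{-1}\exp\big(-2(aj^2+2\omega hj)+O(s)\big)\leq(2\delta)^se^{O(s)}/d^2.
\]
This is at most $e^{-s}/d^2$ if $\delta$ is small enough.
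\end{proof}

\section{The Upper Bound}\label{sec:Upper}

We need the following extension of Johansson's theorem on colouring triangle-free graphs. It is a special case of a result of Anderson, Bernshteyn and Dhawan.

\begin{lem}[{\cite[Corollary 1.11]{ABD}}]\label{Transversal}
Let $\Delta$ be a sufficiently large integer, and let $\Gamma$ be a triangle-free graph with maximum degree at most $\Delta$. Suppose that $V(\Gamma)$ is partitioned into independent sets, each of size at least $5\Delta/\ln\Delta$, and that the edges between any two parts form a matching. Then some independent set of $\Gamma$ contains a vertex from every part.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{Dense}]
Let $M:=\ceil{e^{\eta\ell}}$. Fix a set of $M^2$ \emph{words} in $\{0,1\}^j$, any two of which agree in at least $j/4$ positions and differ in at least $j/4$ positions. A random choice works if $\eta$ is small. Partition $V(H)$ into \emph{couples} $(v,v^*)$, and perform the following experiment.
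\begin{enumerate}[1.]
\item Choose $\sigma$. Arrange $A$ uniformly at random into $2\times j$ arrays, one for each couple. A word selects one entry from each column as a base for $v$, and leaves the other entries as a base for $v^*$.
\item For each couple, classify the words by the two demands that they produce. By a fixed rule, divide each class into blocks of $M$ words, with fewer than $M$ words left over. Choose a \emph{default} word uniformly from all $M^2$ words. The \emph{list} of the couple is the block containing the default, or the default alone if it was left over. The members of the lists are called \emph{options}.
\item Each vertex of $H$ has the same demand under every option of its couple. Give it that many extras, drawing from $P$ without replacement. Each option now specifies a candidate for both vertices of its couple.
\item Give each vertex of each failed couple (defined below) one more random unused vertex of $P$, called its \emph{spare}.
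\end{enumerate}
If $P$ is too small to complete Step 3 or Step 4, abort before that step.

Let $\Gamma$ be the graph whose vertex set is the disjoint union of the lists. Options of different couples are adjacent if they give typical, conflicting candidates to the ends of an open edge. A couple \emph{fails} if at least one of the following holds:
\begin{enumerate}[(F1)]
\item its list has fewer than $M$ options;
\item one of its vertices has degree greater than $\ell d$ in $H$;
\item one of its options specifies a candidate that is typical but not good;
\item one of its options has two neighbours in the same list;
\item one of its options lies in a triangle of $\Gamma$, none of whose couples satisfies (F2) or (F3);
\item the degrees of its options in $\Gamma$ sum to more than $\frac1{40}M^2\ln M$.
\end{enumerate}

Two observations transfer the estimates of Section~\ref{sec:Random} to this experiment. In both, an event is deemed not to occur if an abort leaves it undefined.

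First, the defaults are independent of $\sigma$ and the arrays. So, even given the defaults, the default bases form a uniformly random ordered partition of $A$. The default candidates of up to six vertices involve $O(\ell^3)$ draws without replacement from sets of size at least $t$. An event concerning them is therefore at most $1+O(\ell^6/t)$ times as likely as in Section~\ref{sec:Random}. For this purpose a spare counts as one more extra: it is uniform among the vertices unused after Step 3, and we obtain an upper bound by drawing such a vertex whether or not the couple fails.

Second, given $\sigma$, the arrays, the lists, the extras and the spares, the defaults are independent and uniform in their lists. So the expected number of ways to choose options with a given property for $i$ given couples is at most $M^i$ times the probability that their defaults have that property.

\medskip
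\emph{Failures.} At most $\ell^7M$ words are left over for each couple, so the expected number of couples satisfying (F1) is at most $t\ell^7/M$. At most $t/\ell$ couples satisfy (F2). By Claim~\ref{Good}, the expected number satisfying (F3) is at most $Me^{-c\ell}t$.

For (F4), suppose that the defaults of the couples $\{u,u^*\}$ and $\{v,v^*\}$ conflict on the open edge $uv$. This has probability $O(1/d)$ and does not involve the default base of $v^*$. Under any other word for $\{v,v^*\}$, each of the two bases contains at least $j/4$ entries of the default base of $v^*$. In the independent model, these entries all miss a given vertex with probability at most $0.67^{j/4}$. Summing over edges and words, the expected number of couples satisfying (F4) is $O(M^4\,0.67^{j/4}\,t)$.

A triangle as in (F5) arises from three open edges, one between each two of three couples. Since none of these couples satisfies (F2), there are $O(\ell d^2t)$ such triples of edges. By Claim~\ref{Triangle}, the expected number of these triangles is $O(M^3\ell e^{-s}t)$.

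Finally, Claim~\ref{Pair} gives $\E\,e(\Gamma)=O(M^2t)$. So the expected number of couples satisfying (F6) is $O(t/\ln M)$. Altogether, if $\eta$ is a sufficiently small constant, then the expected number of failed couples is $O(t/\ell)$.

\medskip
\emph{Defects.} A \emph{defect} is either of the following:
\begin{itemize}
\item a candidate, specified by an option, that is disconnected once the spare (if any) is added;
\item an open edge $uv$, with a choice of options giving conflicting candidates to $u$ and $v$, such that $u$ and $v$ form a couple, or one candidate is not typical, or one end has a spare that misses the base of the other.
\end{itemize}
A typical base $B$ has $\theta(B)\leq je^{-\omega j}$, and at most $t/2$ edges lie within couples. By Claims~\ref{Pair} and~\ref{Good}, the expected number of defects is at most $M^2e^{-c\ell}t$. This is at most $t/\ell^6$ if $\eta$ is small.

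Let $F$ be the set of edges of $H$, with both ends rooted, whose ends receive conflicting candidates under some choice of options. By Claim~\ref{Pair}, $\E|F|\leq td^{2\epsilon}e^{O(\ell)}$.

\medskip
\emph{Building the model.} Consider the random variable
\[
\Phi:=(\text{total demand})+2\cdot\#\{\text{failed couples}\}+\ell^5\cdot\#\{\text{defects}\}+d^{-5\epsilon/2}|F|,
\]
where any term left undefined by an abort is $0$. By Claim~\ref{Demand} and the estimates above, $\E\Phi\leq|P|-C_1t/\ell+O(t/\ell)$. Choose $C_1$ so that $\E\Phi\leq|P|$, and fix an outcome with $\Phi\leq|P|$. The first two terms of $\Phi$ show that the experiment did not abort. Since $|P|<21t$, there are $O(t/\ell^5)$ defects, and $|F|\leq td^{3\epsilon}$.

Put $\Delta:=\ceil{\frac1{20}M\ln M}$. Each couple that does not fail has at least $M/2\geq5\Delta/\ln\Delta$ options of degree at most $\Delta$. These options induce a triangle-free subgraph of $\Gamma$, in which the edges between any two lists form a matching. By Lemma~\ref{Transversal}, we can choose pairwise non-adjacent options for all these couples. Give the failed couples their defaults and their spares.

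We now have disjoint sets, one for each vertex of $H$, that contain the correct roots and avoid $R$. Every disconnected set yields a defect. So does every open edge whose two sets miss each other. Indeed, if such an edge joins different couples and both candidates are typical, then one of the couples failed, and the spare at that end misses the other base. Each defect can be repaired by $O(\ell^3)$ paths, so $O(t/\ell^2)$ paths are needed in all. They exist by (R). Adding their interiors to the appropriate sets gives a rooted model of $H-F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Upper}]
Adding an isolated vertex to $H$ changes the claimed bound by $O(\ell)$, which is absorbed by $C$. So we may assume that $t$ is even. Suppose that a graph with average degree at least $2m$ has no $H$-minor. Take $G^*$, $G$ and $X$ from Lemma~\ref{Structure}. By Lemma~\ref{Dense}, $G$ has a rooted model of $H-F$. Regard $F$ as a graph on $X$. By Lemma~\ref{Structure}(c), it has a rooted model that meets $G$ only in $X$. The union of the two models is an $H$-model in $G^*$, a contradiction. Hence $f(H)\leq2m$. The theorem follows, since
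\[
\Lambda=\sqrt{\ell^2-\tfrac12\ln\ln d}\leq\ell-\frac{\ln\ln d}{4\ell}.\qedhere
\]
\end{proof}

\section{The Lower Bound}\label{sec:Lower}

The host graph is a blow-up of a random graph. This construction, and the method of counting projections of branch sets, are due to Norin, Reed, Thomason and Wood~\cite{NRTW}. We tune the density to exploit rounding, and count only the small branch sets.

\begin{proof}[Proof of Theorem~\ref{Lower}]
Put
\[
\Lambda_1:=\sqrt{\ln(d/(100\ell^4))},\qquad j:=\ceil{\Lambda_1/\sqrt{a_0}},\qquad q:=\exp(-\Lambda_1^2/j^2).
\]
Then $j\leq\ell$ and $q=q_0+O(1/\ell)$. By \eqref{Quadratic}, $(1-q)j=\alpha\Lambda_1-O(1/\ell)$. Let $n:=\floor{(j+1-2/\ell)t}$ and $N:=\min\{n,\ceil{d^3}\}$. Below, $(i,x)$ stands for either $(j,\ell^{-1})$ or $(j-1,\ell^{-2})$, and $s:=\ceil{xd}$ and $u:=\ceil{xt}$. In both cases
\begin{equation}\label{Many}
xd\,q^{i^2}\geq100\ell^3.
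\end{equation}

Let $G_0$ be a random graph on $N$ vertices with edge probability $1-q$. Consider the following property:
\begin{enumerate}
\item[$(\star)$] among any $s$ disjoint non-empty sets of at most $i$ vertices, at least $\frac12q^{i^2}\binom s2$ pairs miss each other.
\end{enumerate}
By Chernoff's inequality and \eqref{Many}, a given family violates $(\star)$ with probability at most $\exp(-\frac18q^{i^2}\binom s2)\leq e^{-5\ell^3s}$. There are at most $N^{is}\leq e^{4\ell^3s}$ families. So with probability $1-o(1)$, property $(\star)$ holds for both choices of $(i,x)$.

Form an $n$-vertex graph $G$ by replacing the vertices of $G_0$ by independent sets of size $\floor{n/N}$ or $\ceil{n/N}$, and its edges by complete bipartite graphs. The average degree of $G$ has mean $(1-q)n-O(n/N)$ and standard deviation $O(n/N)$. As $N\geq d$, we may fix $G_0$ so that $(\star)$ holds and $G$ has average degree at least
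\[
\big((1-q)(j+1)-O(1/\ell)\big)t=\Big(\alpha\ell+\beta-\frac{\alpha\ln\ln d+O(1)}{\ell}\Big)t.
\]
It remains to bound the probability that $H$ is a minor of $G$.

Suppose that $(S_v)_{v\in V(H)}$ is an $H$-model in $G$. Then $\sum_v(j+1-|S_v|)\geq2t/\ell$, and each summand is at most $\ell$. So for one of the two choices of $(i,x)$, there are $u$ branch sets of size at most $i$. Consider their projections to $G_0$. If $N=n$ these are disjoint. Otherwise each intersects at most $2in/N$ others. In either case, a random subfamily of $s$ projections is pairwise disjoint with probability $1-O(\ell^4/d)\geq\frac12$. By $(\star)$ and averaging, at least $\frac14q^{i^2}\binom u2$ pairs of the $u$ projections miss each other. None of these pairs corresponds to an edge of $H$.

There are at most $\binom tuN^{iu}\leq e^{5\ell^3u}$ choices for the $u$ vertices of $H$ and their projections. For each choice with that many pairs missing each other, the probability that $H$ avoids all of these pairs is at most
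\[
\exp\Big(-\frac d{t-1}\cdot\frac14q^{i^2}\binom u2\Big)\leq e^{-10\ell^3u},
\]
by \eqref{Many}. Since $u\geq t/\ell^2$, the probability that $H$ is a minor of $G$ is at most $2e^{-5\ell t}\leq e^{-t}$.
\end{proof}

\section{Open Problems}

\begin{itemize}
\item Write the largest value of $f(H)/t$ as $\alpha\sqrt{\ln d}+\beta-z\,\alpha\ln\ln d/\sqrt{\ln d}$. Theorems~\ref{Upper} and~\ref{Lower} give $\frac14-o(1)\leq z\leq1+o(1)$. Does $z$ converge as $d\to\infty$, and does the limit depend on how fast $t$ grows? Our upper bound uses only $e^{O(\ell)}$ choices for each branch set, whereas the hosts in Section~\ref{sec:Lower} offer $e^{\Theta(\ell^3)}$ projections.

\item For which $d$ does Theorem~\ref{Main} hold? Some restriction is necessary. A disjoint union of triangles has $f(H)=\frac43t-2$ (see \cite{RW}), while $\alpha\sqrt{\ln2}+\beta<\frac54$.

\item Myers and Thomason~\cite{MT} and Wales~\cite{Wales} found the leading term of $f(H)$ for many structured graphs $H$, whose branch sets are best taken with very different sizes. What is the linear term for these graphs?
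\end{itemize}

\end{document}
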